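# BI-METRIC EINSTEIN GENERAL RELATIVITY CONTAINS A HARMONIC GAUGE WHICH PRESERVES "LIGHT CONE CAUSALITY" FOR NONLINEAR GRAVITATIONAL WAVES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

When General Relativity is written on a flat background $\gamma$, the light cone of the physical metric $g$ ought to stay inside that of $\gamma$. Leiter and Robertson asserted that exponential metrics preserve this Light Cone Causality (LCC) dynamically. To our knowledge, general results in the harmonic gauge have so far been confined to the linearized theory without incoming radiation. For the full nonlinear vacuum equations we prove that:

**a)** for all sufficiently small asymptotically flat data, one explicit reduction of the initial lapse, with a $1/r$ tail, yields a global harmonic gauge in which strict LCC holds at every event. No symmetry or restriction on radiation is assumed. The metric has the form $g=\exp(\Phi)\,\gamma\,\exp(\Phi)$, and the change of gauge contributes only $O(1/(1+|t|+r))$ to $\Phi$;

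**b)** the order of magnitude of this reduction and its $1/r$ tail are both needed. Without the reduction, arbitrarily weak solutions of positive mass can obey LCC initially and violate it later.

For fields of any strength, with the gauge condition dropped, we also show that an LCC background exists exactly when spacetime has a Cauchy surface $\mathbb R^3$.

## I  THE EXPONENTIAL METRIC AND THE PROBLEM OF PRESERVING LIGHT CONE CAUSALITY

In Rosen's bi-metric description [1], spacetime carries a flat metric $\gamma$ as well as the physical metric $g$. We use the signature $(-+++)$, and call $\gamma$ a *background* if it makes spacetime isometric to the whole of Minkowski space. Leiter and Robertson [2] considered the exponential metric

$$g_{\mu\nu}=[\exp\Phi]_\mu{}^\alpha\,\gamma_{\alpha\beta}\,[\exp\Phi]^\beta{}_\nu ,\qquad \Phi_{\mu\nu}=\Phi_{\nu\mu},\tag{1}$$

together with the harmonic tensor gauge

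$$\big[(\det g/\det\gamma)^{1/2}g^{\mu\nu}\big]_{|\nu}=0 .\tag{2}$$

The bar denotes $\gamma$-differentiation. Equation (2) says that the Cartesian coordinates of $\gamma$ solve the wave equation of $g$.

LCC holds if every $g$-timelike vector is $\gamma$-timelike. It holds *strictly* if every nonzero $g$-causal vector is $\gamma$-timelike.

It is known that strict LCC implies (1) [3,4]. Indeed, $g$ is then positive on $\gamma$-null vectors, so by Finsler's lemma some $g-c\gamma$ is positive definite. Hence $g$ is diagonal in a $\gamma$-orthonormal frame, and

$$g=\mathrm{diag}(-e^{2\Phi_0},e^{2\Phi_1},e^{2\Phi_2},e^{2\Phi_3}),\qquad \Phi_0<\Phi_1,\Phi_2,\Phi_3 .\tag{3}$$

The principal logarithm $\Phi=\frac12\log(\gamma^{-1}g)$ is therefore smooth and satisfies (1).

The converse, asserted in [2], is false, since (1) allows $\Phi_0>\Phi_1$. Equation (27-e) of [2] assumes that a timelike displacement remains timelike when $\Phi$ is replaced by $-\Phi$. Thus LCC has to be obtained from the field equations and the gauge.

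Visser, Bassett and Liberati [5] obtained it in the linearized harmonic gauge, assuming the null energy condition and no incoming radiation. The recent work [6] starts from the same retarded solution. Gao and Wald [7] stressed that such statements depend on the gauge. Penrose [8] showed that, for Schwarzschild spacetime, LCC is incompatible with identifying the two null infinities.

Pitts and Schieve [3] pointed out that plane waves violate LCC in the harmonic gauge, and left open whether the static field of a source can prevent this. They proposed to reduce the lapse at every event instead of imposing (2), and gave a plausibility argument that this can be done. We show that, near Minkowski space, it suffices to reduce the lapse at one instant and then let (2) evolve it.

Fix $0<\kappa<1$. Smooth solutions $(\bar g,K)$ of the vacuum constraints on $\mathbb R^3$ are *data of size $\varepsilon$* if

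$$\bar g_{ij}=\Big(1+\chi(r)\frac Mr\Big)\delta_{ij}+\bar h_{ij},\qquad \bar h\to0\ \text{ as } r\to\infty,\qquad 0\le M\le\varepsilon^2,\tag{4-a}$$

$$\sum_{|\alpha|\le14}\big\|(1+r)^{1/2+\kappa+|\alpha|}\,\nabla^\alpha(\nabla\bar h,K)\big\|_{L^2}\le\varepsilon .\tag{4-b}$$

Here $\chi$ is a cut-off equal to $0$ for $r\le1/2$ and to $1$ for $r\ge3/4$, and $M$ is twice the ADM mass.

For small $\varepsilon$, Lindblad and Rodnianski [9] constructed the global solution $g=\eta+h$ in harmonic coordinates $(t,x)$, with zero initial shift and initial lapse $N_0=(1-\chi M/r)^{1/2}$. We call this the *standard gauge*. In it, $|h|\le C\varepsilon(1+\log\rho)/\rho$, where $\rho=1+|t|+r$ [10].

Put

$$\nu=\kappa/4,\qquad F(s)=\int_0^s(1+y^2)^{-(1+\nu)/2}\,dy ,\tag{5}$$

so that $F$ is odd, increasing and bounded. For $A\ge0$ define

$$\Box_g\varphi=0,\qquad \varphi|_{t=0}=0,\qquad \partial_t\varphi|_{t=0}=F(r)/r,\tag{6-a}$$

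$$T=t+A\varphi,\qquad \gamma=-dT^2+dx^2 .\tag{6-b}$$

The initial slice, its data and the zero shift are unchanged. The initial lapse becomes $N_0/(1+AF(r)/r)$.

**Theorem 1.** *There are constants $\varepsilon_0,C_0,C>0$, depending only on $\kappa$, such that for all data of size $\varepsilon\le\varepsilon_0$ and all $A\ge C_0\varepsilon$:*

***a)*** *$\gamma$ is a background, and the harmonic tensor gauge (2) holds;*

***b)*** *strict LCC holds at every event, so $g$ has the exponential form (1), (3);*

***c)*** *$|T-t|\le CA$ and $|dT-dt|\le CA/\rho$. If $A\le1/C_0$, then $|\Phi|\le C(|h|+A/\rho)$.*

Part c) is essential. A constant rescaling of $t$ would give a) and b), but $\Phi$ would not vanish at infinity. The rate $1/\rho$ and the order of $A$ are optimal in the following sense.

**Theorem 2.** ***a)*** *There are $c>0$ and a family of data of size $\varepsilon\to0$, with $M>0$, such that for $0\le A\le c\varepsilon$ the background (6-b) obeys strict LCC at $t=0$ and violates LCC later. This includes the standard gauge $A=0$.*

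***b)*** *Let $g_j$ be vacuum metrics on $\mathbb R^4$, in any harmonic coordinates, obeying LCC with respect to $\eta$. Suppose $(g_j-\eta)/\lambda_j\to u$ in $C^2_{\rm loc}$, where $\lambda_j\downarrow0$. If $u(0,x)=o(1/r)$, then $u=0$.*

The last result makes the plausibility argument of [3] rigorous. Its necessity half is in [3], and its sufficiency half is a short consequence of a theorem of Bernard and Suhr [11].

**Theorem 3.** *A time-oriented spacetime admits a background with LCC if and only if it has a smooth spacelike Cauchy surface diffeomorphic to $\mathbb R^3$. Strict LCC, and hence (1), can then be arranged everywhere.*

Section II proves Theorem 1, and Section III proves Theorems 2 and 3. Appendix A states the published estimates that we use. Appendix B proves an energy estimate.

## II  A BOUNDED HARMONIC TIME FUNCTION AND THE DYNAMICAL PRESERVATION OF LIGHT CONE CAUSALITY

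We first bound the amount by which the cone of $g$ can open in the standard gauge. We then show that $\varphi$ increases along null directions at a matching rate.

It suffices to treat $t\ge0$. Reversing time replaces $K$ by $-K$ and $\varphi$ by $-\varphi(-t,x)$, which preserves (4) and (6). Throughout, $\varepsilon$ is small, and the constants in $\lesssim$, $O(\cdot)$, $c$ and $C$ depend only on $\kappa$. Let

$$\omega=x/r,\qquad L=\partial_t+\partial_r,\qquad \underline L=\partial_t-\partial_r,\qquad \ell=d(r-t),$$

$$Q=1+|r-t|,\qquad q_*=r+M\log(1+r)-t,\qquad Q_*=1+|q_*| .$$

The *wave zone* is $W=\{r\ge1,\ r/2\le t\le2r\}$. Everywhere $Q,Q_*\lesssim\rho$. Off the interior of $W$, both are comparable to $\rho$. Formulas involving $\omega$ are used for $r>0$, and the final inequalities extend to $r=0$ by continuity.

The derivatives $\bar\partial_\alpha=\partial_\alpha+\ell_\alpha\partial_t$ are tangent to the outgoing cones, and include $L$ and the angular derivatives. Let $Z$ range over translations, Lorentz generators and the scaling field. We write $Z^I$ for a product of $|I|$ of them, and $Y^{\ell\ell}=Y^{\alpha\beta}\ell_\alpha\ell_\beta$. The following relations are standard [9,12]:

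$$|\partial f|\lesssim Q^{-1}\sum|Zf|,\qquad |\bar\partial f|\lesssim\rho^{-1}\sum|Zf|,\tag{7-a}$$

$$Y^{\alpha\beta}\partial_\alpha\partial_\beta f=Y^{\ell\ell}\partial_t^2f+O(|Y|\,|\bar\partial\partial f|).\tag{7-b}$$

Put $H^{\alpha\beta}=\sqrt{-\det g}\,g^{\alpha\beta}-\eta^{\alpha\beta}$. In the standard gauge $\partial_\alpha H^{\alpha\beta}=0$, so the wave equation reads

$$\mathcal P\varphi\equiv(\eta^{\alpha\beta}+H^{\alpha\beta})\partial_\alpha\partial_\beta\varphi=0 .$$

The Einstein equations enter only through four facts, taken from Lindblad [10] as explained in Appendix A. For $|I|\le5$, and for unit vectors $e$ tangent to the spheres,

$$|Z^Ih|+|Z^IH|\lesssim\varepsilon\rho^{-19/20},\tag{8-a}$$

$$|(\mathcal L_Z^IH)^{\ell\ell}|\lesssim\varepsilon Q/\rho,\tag{8-b}$$

$$|h(L,L)-2M/r|+|h(L,e)|\lesssim\varepsilon\rho^{-1}(Q_*/\rho)^{2\nu}\quad\text{in }W,\tag{8-c}$$

$$h=P+E,\qquad P\ge0,\qquad P(L,\underline L)\ge0,\qquad |E|\lesssim\varepsilon\rho^{-1}Q_*^{-2\nu}.\tag{8-d}$$

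Here $P\ge0$ means positive semidefinite. Physically, $P$ is the field of the mass and of the radiated energy. Its sign is the nonlinear counterpart of the sign used in [5].

For a unit spatial vector $k$, decompose the $\eta$-null vector $\hat k=\partial_t+k\cdot\nabla$ as

$$\hat k=(1-\theta)L+\theta\underline L+k_\perp,\qquad \theta=\tfrac12(1-k\cdot\omega)\in[0,1],\qquad |k_\perp|^2=4\theta(1-\theta).\tag{9}$$

Both of our estimates involve the weight

$$w=\rho^{-1-\nu}+\theta\,\rho^{-1}Q_*^{-\nu}.\tag{10}$$

**Lemma 1.** $h(\hat k,\hat k)\ge-C\varepsilon w$.

*Proof.* If the event lies outside $W$, or if $Q_*\ge\rho^{1/2}$, then $Q_*\gtrsim\rho^{1/2}$. In that case (8-d) gives $h(\hat k,\hat k)\ge E(\hat k,\hat k)\ge-C\varepsilon\rho^{-1-\nu}$.

Otherwise put $y=\theta\underline L+k_\perp$, so that $|y|^2\lesssim\theta$, and expand:

$$h(\hat k,\hat k)=\big[(1-\theta)^2h(L,L)+2(1-\theta)h(L,k_\perp)\big]+\big[2\theta(1-\theta)h(L,\underline L)+h(y,y)\big].$$

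By (8-c), $M\ge0$ and $Q_*\le\rho^{1/2}$, the first bracket is at least $-C\varepsilon\rho^{-1-\nu}$. By (8-d), the contribution of $P$ to the second bracket is nonnegative. That bracket is therefore at least $-C\theta|E|\ge-C\varepsilon\theta\rho^{-1}Q_*^{-\nu}$. ∎

**Lemma 2.** *The solution of (6-a) satisfies*

$$|\varphi|\lesssim1,\qquad |\partial\varphi|\lesssim\rho^{-1},\qquad d\varphi(\hat k)\ge c\,w .\tag{11}$$

*Proof.* **The flat solution.** In Minkowski space the data (6-a) give a superposition of monotone plane waves,

$$\varphi_0=\frac1{4\pi}\int_{S^2}F(t+n\cdot x)\,dn=\frac12\int_{-1}^1F(t+r\mu)\,d\mu .\tag{12}$$

It is bounded and spherically symmetric. Since $F'(t+r\mu)\ge\rho^{-1-\nu}$,

$$(\partial_t\pm\partial_r)\varphi_0=\frac12\int_{-1}^1(1\pm\mu)F'(t+r\mu)\,d\mu\ \ge\ \rho^{-1-\nu}.\tag{13}$$

Also $|\partial\varphi_0|\le2\partial_t\varphi_0=[F(t+r)-F(t-r)]/r\lesssim\rho^{-1}$. For $r\ge\rho/4$ this holds because $F$ is bounded. For $r<\rho/4$ it holds because $F'\lesssim\rho^{-1-\nu}$ on $[t-r,t+r]$.

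**The correction.** Put $\psi=\varphi-\varphi_0$. Appendix B proves that, for $|I|\le2$,

$$|Z^I\psi|\lesssim\varepsilon\rho^{-2/5},\qquad |\partial Z^I\varphi|\lesssim\rho^{-9/10}.\tag{14}$$

In particular $\varphi$ is bounded. By (7-a), $|\bar\partial\psi|\lesssim\varepsilon\rho^{-7/5}$ everywhere, and the same bound holds for $|\partial\psi|$ off the interior of $W$. Since $1+\nu<7/5$, equation (13) gives

$$\tfrac12\rho^{-1-\nu}\le L\varphi\lesssim\rho^{-1},\qquad |d\varphi(k_\perp)|\lesssim\varepsilon\rho^{-7/5}\quad\text{everywhere},\tag{15-a}$$

$$\tfrac12\rho^{-1-\nu}\le\underline L\varphi\lesssim\rho^{-1}\quad\text{off the interior of }W.\tag{15-b}$$

**The transversal derivative in $W$.** Here we cannot treat $\psi$ as a small error, because the cones of $g$ drift logarithmically away from those of $\eta$. We use a monotonicity property instead. Put

$$U=r\underline L\varphi,\qquad V=L-\tfrac12H^{\ell\ell}\partial_t .$$

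With $\Delta_\omega$ the Laplacian of the unit sphere, the equation $\mathcal P\varphi=0$ is

$$L(U-\varphi)=r^{-1}\Delta_\omega\varphi+rH^{\alpha\beta}\partial_\alpha\partial_\beta\varphi .$$

Apply (7-b) and the identity $r\partial_t^2\varphi=\frac12\partial_tU+\frac12rL\partial_t\varphi$. Since $\Delta_\omega\varphi_0=0$, equations (7-a), (8-a) and (14) give

$$VU=L\varphi+r^{-1}\Delta_\omega\psi+O(r|H|\,|\bar\partial\partial\varphi|)=L\varphi+O(\varepsilon\rho^{-7/5}).\tag{16}$$

By (15-a), *$U$ increases along the integral curves of $V$.* Moreover $V\varphi-L\varphi=O(|H||\partial\varphi|)$, so

$$V(U-\varphi)=O(\varepsilon\rho^{-7/5}).\tag{17}$$

Next, $H^{\ell\ell}=-h(L,L)+O(|h|^2)$. Hence (8-a) and (8-c) yield

$$|Vq_*|=\Big|\frac M{1+r}+\frac12H^{\ell\ell}\Big|\lesssim\varepsilon\,r^{-1-2\nu}Q_* .\tag{18}$$

Given $p\in W$, follow $V$ backwards. Since $Vr=1$, the curve reaches a first point $p_0\in\partial W$. Integrating (18) for $\log Q_*$ shows that $Q_*(p)$ is comparable to $Q_*(p_0)$, and hence to $\rho(p_0)$. Monotonicity and (15-b) then give

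$$U(p)\ge U(p_0)\gtrsim\rho(p_0)^{-\nu}\gtrsim Q_*(p)^{-\nu}.$$

Integrating (17), and using the boundedness of $\varphi$ and of $U(p_0)$, gives $U(p)\lesssim1$. Together with (15-b), this proves that everywhere

$$\rho^{-1}Q_*^{-\nu}\lesssim\underline L\varphi\lesssim\rho^{-1}.\tag{19}$$

The bound on $|\partial\varphi|$ follows. Finally, (9), (15-a) and (19) give

$$d\varphi(\hat k)\ge c(1-\theta)\rho^{-1-\nu}+c\,\theta\rho^{-1}Q_*^{-\nu}-C\varepsilon\rho^{-7/5}.$$

Since $Q_*\lesssim\rho$, the right side is at least a constant multiple of $w$. ∎

*Proof of Theorem 1.* Every future $g$-null vector is a positive multiple of some $v=\partial_t+s\,k\cdot\nabla$, with $|k|=1$ and $s>0$. The equation $g(v,v)=0$ gives $|s-1|\lesssim|h|$, and then

$$s^2-1=-h(\hat k,\hat k)+O(|h|^2).$$

By (8-a) and (11), $|h|^2+|h||\partial\varphi|\lesssim\varepsilon\rho^{-19/10}\le\varepsilon w$. Lemmas 1 and 2 therefore give

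$$s-1\le C\varepsilon w,\qquad d\varphi(v)=d\varphi(\hat k)+O(|h||\partial\varphi|)\ge\tfrac12c\,w .\tag{20}$$

Consequently, for $A\ge C_0\varepsilon$ with $C_0$ large,

$$dT(v)-|dx(v)|=1-s+A\,d\varphi(v)\ge\big(\tfrac12cA-C\varepsilon\big)w>0 .\tag{21}$$

The left side is concave and positively homogeneous in $v$. The future causal cone is the convex hull of its null generators. Hence the left side is positive on the whole cone, which is strict LCC.

The same convexity argument applied to (20) gives $\partial_t\varphi>0$, because $\partial_t$ is $g$-timelike. Thus $\partial_tT\ge1$ for every $A\ge0$, and $(T,x)$ is a diffeomorphism onto $\mathbb R^4$. Its four components solve the wave equation, which proves (2).

The first two bounds in c) are (11). They give $|\gamma^{-1}g-1|\lesssim|h|+A/\rho$ for small $A$. The power series of the logarithm then bounds $\Phi$. ∎

## III  THE NECESSITY OF THE $1/r$ TAIL, AND BACKGROUNDS FOR STRONG FIELDS

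*Proof of Theorem 2 a).* Let $\sigma\ne0$ be a smooth, compactly supported, transverse traceless tensor on Euclidean $\mathbb R^3$ [13]. For small $\lambda>0$, the contraction principle solves

$$\Delta f=-\tfrac18\lambda^2|\sigma|^2f^{-7},\qquad f\to1\ \text{ at infinity}.$$

The solution satisfies $f>1$, and $f-1$ is $O(\lambda^2)$ together with its derivatives. Outside a fixed ball it is harmonic, and $f=1+M/(4r)+O(\lambda^2r^{-2})$ with $0<M\lesssim\lambda^2$. Thus

$$\bar g=f^4\delta,\qquad K=\lambda f^{-2}\sigma\tag{22}$$

are vacuum data of size $\varepsilon=C\lambda$. In this proof, constants may also depend on $\sigma$.

At $t=0$ the shift vanishes, the lapse is at most $1$, and $\bar g>\delta$. So strict LCC holds there for every $A\ge0$.

The harmonic gauge data of [9] satisfy, at $t=0$,

$$h=O(\lambda^2),\qquad \partial_th_{ij}=-2\lambda\sigma_{ij}+O(\lambda^2),\qquad \partial_th_{0\mu}=O(\lambda^2).$$

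Since $\sigma$ is traceless and nonzero, there are a point $p$ and a unit vector $k$ with $\sigma_p(k,k)>0$. By (8-a), for $0\le t\le1$,

$$h(\hat k,\hat k)(t,p)\le-2\lambda t\,\sigma_p(k,k)+C\lambda t^2+C\lambda^2 .$$

Fix a small $t_1>0$. For all small $\lambda$, the right side at $t_1$ is at most $-4c_1\lambda$, with $c_1>0$ independent of $\lambda$.

At $(t_1,p)$ take $v=\partial_t+(1+c_1\lambda)k\cdot\nabla$. Then

$$g(v,v)\le-2c_1\lambda+O(\lambda^2)<0 .$$

On the other hand, (11) gives $\gamma(v,v)\ge2c_1\lambda-CA$ for $A\le1$. This is positive when $A\le c\varepsilon$, so LCC fails. ∎

*Proof of Theorem 2 b).* The limit satisfies the linearized equations

$$\Box_\eta u_{\mu\nu}=0,\qquad \partial^\mu\big(u_{\mu\nu}-\tfrac12\eta_{\mu\nu}\operatorname{tr}u\big)=0 .$$

For a constant $\eta$-null vector $\hat k$, LCC gives $g_j(\hat k,\hat k)\ge0$. Hence $f=u(\hat k,\hat k)$ is a nonnegative solution of the wave equation.

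Let $\bar f(t,R)$ be its mean over the sphere $|x-p|=R$. The function $R\bar f$ solves the one-dimensional wave equation. At $R=0$ it vanishes and has $R$-derivative $f(t,p)$. D'Alembert's formula gives

$$\int_{-R}^{R}f(t,p)\,dt=2R\,\bar f(0,R).\tag{23}$$

If $u(0,x)=o(1/r)$, the right side tends to zero, so $f=0$. Thus $u$ vanishes on all null vectors and is a scalar multiple of $\eta$. The gauge condition makes the scalar constant, and the decay makes it zero. ∎

*Proof of Theorem 3.* Under LCC, inextendible $g$-timelike curves are inextendible $\gamma$-timelike curves. Also, $\gamma$-spacelike vectors are $g$-spacelike. So an inertial hyperplane of $\gamma$ is a spacelike Cauchy surface for $g$.

Conversely, the splitting theorem of Bernal and Sánchez [14] writes spacetime as $\mathbb R\times\mathbb R^3$, with coordinates $(\tau,x)$ and $\partial_\tau$ future timelike. Bernard and Suhr [11] proved that, for any Riemannian metric on a globally hyperbolic spacetime, there is a smooth $T$ with $dT(v)\ge|v|$ for all future causal $v$.

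Apply this to $d\tau^2+dx^2$. Then $\partial_\tau T\ge1$, so $(T,x)$ is a diffeomorphism onto $\mathbb R^4$. Moreover $dT(v)>|dx(v)|$ on future causal vectors. Hence $\gamma=-dT^2+dx^2$ obeys strict LCC. ∎

## IV  CONCLUSIONS

Neither the exponential form (1) nor the harmonic gauge (2) preserves LCC by itself. We have shown that, for small asymptotically flat vacuum data:

**a)** a reduction of the initial lapse with a $1/r$ tail makes the harmonic evolution obey strict LCC for all time, with no loss of decay;

**b)** the tail must in general be of first order in the wave amplitude. The mass is of second order, and so cannot supply it.

There is no conflict with Penrose's theorem. Outgoing light still lags behind the background cones by $M\log r$, so the two null infinities are not identified.

Theorem 1 concerns weak vacuum fields, and Theorem 3 gives no control of the gauge or of the decay. Our counterexamples are free wave packets. They therefore do not decide the conjecture of [3] about emission by strong localized sources.

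## APPENDIX A: THE VACUUM SOLUTION IN THE STANDARD HARMONIC GAUGE

We quote four estimates from [10], in weakened form, with the section numbers of the arXiv version. Let $\tilde\chi$ be a cut-off in $r/(1+t)$, equal to $0$ below $1/4$ and to $1$ above $1/2$. Let $\delta$ be the Euclidean metric of $\mathbb R^4$.

Put $r^*=r+M\tilde\chi\log r$. Then $1+|r^*-t|$ is comparable to our $Q_*$. The estimates hold with an exponent $\kappa'<\kappa-C\varepsilon$, which we may take to be $\kappa/2=2\nu$.

**a) Weak decay** (Sect. 2). For $|I|\le10$,

$$|Z^Ih|\lesssim\varepsilon\rho^{-1+C\varepsilon}.\tag{A.1}$$

**b) Decay from the harmonic condition** (Sect. 2). Put $h_1^{\mu\nu}=g^{\mu\nu}-\eta^{\mu\nu}+\tilde\chi(M/r)\delta^{\mu\nu}$. In $W$, for $|I|\le10$,

$$|(\mathcal L_Z^Ih_1)^{\ell\ell}|\lesssim\varepsilon\rho^{-1-\kappa+C\varepsilon}+\varepsilon\rho^{-2+C\varepsilon}Q .\tag{A.2}$$

**c) Sharp tangential decay** (Sect. 1.3.2). The tensor $h^1=h-\tilde\chi(M/r)\delta$ obeys

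$$|h^1(L,L)|+|h^1(L,e)|\lesssim\varepsilon\rho^{-1}(Q_*/\rho)^{\kappa'}.\tag{A.3}$$

**d) Asymptotics** (Sects. 1.5.2 and 1.5.5). With nonnegative cut-offs $\chi_1,\chi_2$,

$$h=\chi_1\frac M{r^*}\,\delta+B+O(\varepsilon\rho^{-1}Q_*^{-\kappa'}),\tag{A.4-a}$$

$$B_{\mu\nu}=\frac1{4\pi}\int_{r^*-t}^\infty\int_{S^2}\frac{\ell_\mu(n)\,\ell_\nu(n)\,\mathcal N(s,n)}{t+s-r^*\omega\cdot n}\,\chi_2\,dn\,ds .\tag{A.4-b}$$

Here $\ell(n)=(-1,n)$, and $\mathcal N\ge0$ is half the squared norm of the news.

We now deduce (8). Equation (8-a) follows from (A.1). It implies (8-b) off $W$. In $W$, write

$$H=(\sqrt{-\det g}-1)\,\eta^{-1}+\sqrt{-\det g}\,(g^{-1}-\eta^{-1}).$$

Lie derivatives of the first term are multiples of $\eta^{-1}$, so they have no $\ell\ell$ component. For the second term, use the Leibniz rule, (A.1), (A.2) and $|Z^I(\tilde\chi M/r)|\lesssim M/\rho$. This gives (8-b).

Equation (8-c) follows from (A.3), since $\delta(L,L)=2$ and $\delta(L,e)=0$. Where $\tilde\chi\ne1$, $Q_*$ is comparable to $\rho$, and the mass term is absorbed in the error.

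For (8-d), take $P=\chi_1(M/r^*)\delta+B$. The denominator in (A.4-b) is positive, so $P\ge0$. Finally $\delta(L,\underline L)=0$, and each $\ell(n)$ is nonpositive on both $L$ and $\underline L$. Hence $P(L,\underline L)\ge0$.

## APPENDIX B: THE ENERGY ESTIMATE FOR THE CORRECTION TO THE TIME FUNCTION

We prove (14) by Klainerman's vector field method [12] and Alinhac's weight [15], used as in [9].

**a) The flat solution.** The data of $\varphi_0$ are symbols of orders $0$ and $-1$, and each $Z$ preserves this property. Thus $u=\partial Z^I\varphi_0$ is a free wave with $|u|\lesssim(1+r)^{-1}$ and $|\partial u|\lesssim(1+r)^{-2}$ at $t=0$.

By Kirchhoff's formula, $|u|$ is bounded by a constant times the mean of

$$G(|y|)=(1+|y|)^{-1}+t(1+|y|)^{-2}$$

over the sphere $|y-x|=t$. Off $W$ this is $O(\rho^{-1})$, since $1+|y|\ge Q$. In $W$ it equals $(2tr)^{-1}\int_{|t-r|}^{t+r}sG(s)\,ds\lesssim(1+\log\rho)/\rho$. Hence, for each $I$,

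$$|\partial Z^I\varphi_0|\lesssim\rho^{-19/20}.\tag{B.1}$$

The correction has zero data and solves $\mathcal P\psi=S$, where $S=-H^{\alpha\beta}\partial_\alpha\partial_\beta\varphi_0$. By (7-a), (8-a) and (B.1), for $|I|\le5$,

$$|Z^IS|\lesssim\varepsilon\rho^{-19/10}Q^{-1},\qquad \|Z^IS(t)\|_{L^2}\lesssim\varepsilon(1+t)^{-9/10}.\tag{B.2}$$

At $t=0$ we have $Q=\rho$, so each derivative gains a factor $\rho^{-1}$. Solving the equation repeatedly for $\partial_t^2\psi$ gives

$$|\partial^\alpha\psi(0,x)|\lesssim\varepsilon(1+r)^{-9/10-|\alpha|},\qquad |\alpha|\le6.\tag{B.3}$$

In particular $\|\partial Z^I\psi(0)\|_{L^2}\lesssim\varepsilon$ for $|I|\le5$.

**b) The energy inequality.** Put $\mathbf g=\eta^{-1}+H$ and

$$J^\alpha=\mathbf g^{\alpha\beta}\partial_\beta f\,\partial_tf-\tfrac12\delta^\alpha_0\,\mathbf g(df,df).$$

Then $-J^0$ is comparable to $|\partial f|^2$. Since $\partial_\alpha H^{\alpha\beta}=0$,

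$$\partial_\alpha J^\alpha=\partial_tf\,\mathcal Pf-\tfrac12(\partial_tH)(df,df),$$

$$\ell_\alpha J^\alpha=\tfrac12|\bar\partial f|^2+H(\ell,df)\,\partial_tf+\tfrac12H(df,df).$$

Take the weight $m=3+(r-t)/Q$, so that $2<m<4$ and $dm=Q^{-2}\ell$. The energy $\mathcal E[f]=-\int mJ^0\,dx$ satisfies

$$\dot{\mathcal E}+\frac12\int\frac{|\bar\partial f|^2}{Q^2}=\int\Big[-m\,\partial_tf\,\mathcal Pf+\frac m2(\partial_tH)(df,df)-\frac{H(\ell,df)\,\partial_tf+\frac12H(df,df)}{Q^2}\Big].\tag{B.4}$$

The harmonic condition gives $(\partial_tH)^{\ell\ell}=\ell_\beta\bar\partial_\alpha H^{\alpha\beta}=O(\varepsilon\rho^{-39/20})$. We also have $|\partial_tH|\lesssim\varepsilon\rho^{-19/20}Q^{-1}$ and $|H^{\ell\ell}|\lesssim\varepsilon Q/\rho$.

Insert $df=\bar\partial f-\ell\,\partial_tf$. The last two terms of (B.4) are then bounded by a constant times

$$\varepsilon\rho^{-1}|\partial f|^2+\varepsilon\rho^{-19/20}Q^{-1}|\bar\partial f||\partial f|\ \lesssim\ \varepsilon\rho^{-1}|\partial f|^2+\varepsilon Q^{-2}|\bar\partial f|^2 .$$

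The final term is absorbed on the left, and so

$$\dot{\mathcal E}\le C\varepsilon(1+t)^{-1}\mathcal E+C\|\mathcal Pf\|_{L^2}\,\mathcal E^{1/2}.\tag{B.5}$$

No decay of $f$ need be assumed in advance. One works first in the cones $r+2t\le R$, whose lateral flux has the favourable sign, and lets $R\to\infty$ after step c).

**c) Commutation.** Let $c_Z=2$ for the scaling field and $c_Z=0$ otherwise. Then

$$\mathcal PZf=(Z+c_Z)\mathcal Pf-\big((\mathcal L_Z+c_Z)H\big)^{\alpha\beta}\partial_\alpha\partial_\beta f .$$

Hence $\mathcal PZ^I\psi$ is a linear combination of terms $Z^JS$ and $(\mathcal L_Z^JH)^{\alpha\beta}\partial_\alpha\partial_\beta Z^{J'}\psi$, with $|J|\le|I|$ and $|J'|<|I|$. By (7), (8-a) and (8-b), terms of the second kind are bounded by

$$C\varepsilon\rho^{-1}\sum_{|J|\le|I|}|\partial Z^J\psi| .$$

Put $y^2=\sum_{|I|\le5}\mathcal E[Z^I\psi]$. Equations (B.2), (B.3) and (B.5) give

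$$\dot y\le C\varepsilon(1+t)^{-1}y+C\varepsilon(1+t)^{-9/10},\qquad y(0)\lesssim\varepsilon .$$

When $C\varepsilon\le1/20$, Gronwall's inequality yields $y\lesssim\varepsilon(1+t)^{1/10}$.

**d) Pointwise bounds.** The Klainerman–Sobolev inequality states that

$$\rho\,Q^{1/2}|f|\lesssim\sum_{|J|\le3}\|Z^Jf(t)\|_{L^2}.$$

It gives, for $|I|\le2$,

$$|\partial Z^I\psi|\lesssim\varepsilon\rho^{-9/10}Q^{-1/2}.\tag{B.6}$$

With (B.1), this is the second bound in (14).

By (B.3) and integration of (B.6) in time, $Z^I\psi\to0$ as $r\to\infty$ at fixed $t$. Integrating (B.6) radially from infinity therefore gives

$$|Z^I\psi|\lesssim\varepsilon\int_r^\infty(1+t+s)^{-9/10}(1+|s-t|)^{-1/2}\,ds\lesssim\varepsilon\rho^{-2/5},$$

which is the first bound in (14). ∎
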